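\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gm}{\alpha'_g}
\newcommand{\gmh}{\hat\alpha'_g}
\newcommand{\af}{\alpha'_f}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}}

\begin{document}

\title{Game matching number of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players take turns enlarging a matching in a graph $G$ until no edge can be
added. The first player aims for a large matching and the second for a small
one; the outcome of optimal play is the game matching number $\gm(G)$.
Cranston, Kinnersley, O, and West showed that connected cubic graphs with $n$
vertices satisfy $\gm(G)\ge n/3$, and they constructed such graphs with
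$\gm(G)<7n/18$. We improve both coefficients: always $\gm(G)\ge(5n-2)/14$, and
infinitely often $\gm(G)\le(13n-4)/34$. The lower bound follows from an
inequality for all graphs with maximum degree at most $3$. We also prove that
$\gm(G)$ is at least two thirds of the fractional matching number. Hence
$\gm(G)\ge n/3$ for regular graphs of every positive degree, and this is
asymptotically sharp as the degree grows.
\end{abstract}

\section{Introduction}

The maximal matchings in a graph can differ in size by a factor of $2$. Which
size results when two players with opposite aims build one together? This
question belongs to the study of saturation games, begun by F\"uredi, Reimer,
and Seress~\cite{FRS}, in which players add edges while avoiding a forbidden
subgraph. Forbidding a path with two edges gives the following game, introduced
by Cranston, Kinnersley, O, and West~\cite{CKOW}.

\begin{definition}
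In the {\em matching game} on a graph $G$, players Max and Min take turns
choosing an edge disjoint from all edges chosen earlier, stopping when there is
none. Max tries to maximize the number of edges chosen, and Min tries to
minimize it. Under optimal play this number is $\gm(G)$ if Max moves first and
$\gmh(G)$ if Min moves first. We call $\gm(G)$ the {\em game matching number}.
The {\em residual graph} at any time is obtained by deleting the endpoints of
the chosen edges.
\end{definition}

All graphs here are finite and simple, and $\alpha'(G)$ denotes the matching
number. It is shown in~\cite{CKOW} that $\gm(G)$ and $\gmh(G)$ differ by at
most $1$ and that $\gm(G)\ge\frac23\alpha'(G)$; both statements are sharp.
Goddard and Henning~\cite{GH} proved an analogous bound for a different game,
in which each player supplies one endpoint of each edge.

The problem left open in~\cite{CKOW} is the sharp lower bound for regular
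graphs. Let $\rho_r$ be the limit inferior of $\gm(G)/|V(G)|$ over connected
$r$-regular graphs $G$, as $|V(G)|\to\infty$. The authors of~\cite{CKOW} proved
$1/3\le\rho_3\le7/18$ and expressed the belief that $\rho_3\ne1/3$. They also
gave disconnected cubic graphs with ratio $3/8$. The bounds $1/3$ and $7/18$ are
recorded again in~\cite{CKRW}, and we know of no later improvement. Our main
result is that neither is the truth:
$$\frac5{14}\le\rho_3\le\frac{13}{34}.$$
This replaces the interval from about $0.333$ to $0.389$ with the interval from
about $0.357$ to $0.382$. We do not determine $\rho_3$.

Section~\ref{frac} treats all degrees. We strengthen
$\gm(G)\ge\frac23\alpha'(G)$ by replacing the matching number with its
fractional relaxation. This yields $\gm(G)\ge n/3$ for every $n$-vertex regular
graph with positive degree. A construction shows that $\rho_r\le r/(3r-3)$ for
$r\ge3$, so $\rho_r\to1/3$.

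In Section~\ref{subcubic}, we prove that $\gm(G)\ge(5n-2)/14$ for every
connected cubic graph $G$ with $n$ vertices. The strategy for Max
in~\cite{CKOW} keeps track of the edges of the residual graph. We count
vertices as well, and we attach extra leaves that raise the count without
changing the game. Weighting the residual graph is a method familiar from the
work of Bujt\'as~\cite{Buj} on the domination game. Linear bounds with
corrections for components also occur for other matching parameters of subcubic
graphs~\cite{FR,HS}.

Finally, in Section~\ref{constr} we construct connected cubic graphs with
$\gm(G)\le(13n-4)/34$.

\section{Relation to Fractional Matching Number}\label{frac}

A {\em fractional matching} gives nonnegative weights to the edges so that the
sum at each vertex is at most $1$. The largest total weight is $\af(G)$. We use
the standard fact that $2\af(G)$ is the maximum number of vertices in a subgraph
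of $G$ whose components are single edges and odd cycles (see
\cite[Chapter~2]{SU}). The strategy below adapts the one used in~\cite{CKOW} for
ordinary matchings.

\begin{theorem}\label{fracbound}
$\gm(G)\ge\frac23\af(G)$ for every graph $G$.
\end{theorem}
\begin{proof}
We use induction on $|V(G)|$. Among subgraphs whose components are edges and odd
cycles, call those with $2\af(G)$ vertices {\em optimal}.

Suppose that some optimal subgraph has a component that is an edge. Max plays
that edge, reducing $\af$ by at most $1$. If the game ends, then $\af(G)\le1$,
and the claim holds. Otherwise, the reply by Min reduces $\af$ by at most $2$,
since deleting a vertex reduces it by at most $1$. The induction hypothesis
yields $\gm(G)\ge2+\frac23(\af(G)-3)=\frac23\af(G)$.

Hence we may assume that every optimal subgraph consists of odd cycles; let $H$
be one. An edge of $G$ with an endpoint outside $H$ would allow us to cover more
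vertices. An edge joining two cycles of $H$ would yield a perfect matching on
their union. A chord of a cycle in $H$ would split its vertices into an odd
cycle and a path of positive even order. Each of these is impossible, so $G$
consists of $H$ and isolated vertices. Every maximal matching in a cycle has at
least a third of its edges, so $\gm(G)\ge\frac13|V(H)|=\frac23\af(G)$.
\end{proof}

In an $r$-regular graph, giving weight $1/r$ to each edge shows that
$\af(G)=|V(G)|/2$.

\begin{corollary}
If $G$ is an $n$-vertex $r$-regular graph with $r\ge1$, then $\gm(G)\ge n/3$.
\end{corollary}

Equality holds for disjoint unions of triangles. Triangles also show that the
coefficient is nearly best possible for connected graphs of large degree.

\begin{theorem}
For $r\ge3$ and $k\ge1$, there is a connected $r$-regular graph $G$ with
$n=6k(r-1)$ vertices such that $\gm(G)\le\frac{r}{3r-3}n$.
\end{theorem}
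\begin{proof}
Take $3k$ copies of $K_{r,r-2}$, indexed modulo $3k$, and let
$x_{j,1},\dots,x_{j,r}$ be the larger part in copy $j$. For $0\le j<k$, add a
triangle on $\{x_{3j+1,1},x_{3j+2,1},x_{3j+3,1}\}$, and for each $\ell\ge2$ add
a triangle on $\{x_{3j,\ell},x_{3j+1,\ell},x_{3j+2,\ell}\}$. The resulting graph
is connected and $r$-regular, and each edge meets exactly one of the $rk$ added
triangles.

When a move by Max is the first to meet one of these triangles and covers only
one of its vertices, Min plays the edge joining the other two. At any other turn,
Min plays an edge of an untouched added triangle if one remains, and plays
arbitrarily otherwise. Each added triangle thus contains a played edge, so it
meets at most two played edges. Hence $\gm(G)\le2rk$.
\end{proof}

\section{Graphs with Maximum Degree at most 3}\label{subcubic}

In this section all graphs have maximum degree at most $3$, and isolated vertices
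are discarded whenever they arise. A {\em $j$-vertex} is a vertex of degree $j$,
a {\em leaf} is a $1$-vertex, and a {\em support} is a neighbor of a leaf. The
{\em claw} is $K_{1,3}$. The {\em double star} is the tree with four leaves and
two adjacent $3$-vertices, which are its {\em centers}.

Let $q(G)$ be the number of cubic components of $G$, and let $\sigma(G)$ be the
number of components that are double stars. The {\em weight} of $G$ is
$$\omega(G)=|V(G)|+|E(G)|-q(G)-\tfrac12\sigma(G).$$
We will prove that $\gm(G)\ge\omega(G)/7$. Equality holds for disjoint unions of
claws. The last term cannot be omitted, since two disjoint double stars have
$|V|+|E|=22$ and game matching number $3$.

Call a graph {\em full} if every support has degree $3$. Given $G$, form the full
graph $G^*$ by attaching leaves to each support until its degree is $3$. In a
component $K_2$ we do this at only one of the two vertices.

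\begin{lemma}\label{fill}
The graphs $G$ and $G^*$ have the same values of $\alpha'$, $\gm$, and $\gmh$,
and $\omega(G^*)\ge\omega(G)$.
\end{lemma}
\begin{proof}
It suffices to consider attaching one leaf $x'$ to a vertex $v$ that already has
a leaf neighbor $x$. This does not change $\alpha'$. For the game, use induction
on the number of vertices. Playing $vx'$ has the same effect as playing $vx$. A
move covering $v$ leaves the same residual graph in the two games. Any other move
leaves residual graphs that again differ by the leaf $x'$ at the support $v$.
Finally, attaching $x'$ adds $2$ to $|V|+|E|$, preserves $q$, and adds at most
$1$ to $\sigma$.
\end{proof}

For an edge $f=uv$ in a full graph $G$, let $G_f=(G-\{u,v\})^*$. The {\em loss}
of $f$ is $\lambda(f)=\omega(G)-\omega(G_f)$. The {\em side edges} of $f$ are the
other edges at $u$ and $v$. We use three further quantities:
\begin{itemize}
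\item $i(f)$ is the number of vertices that become isolated when $u$ and $v$ are
deleted;
\item $a(f)$ is the number of leaves attached in forming $G_f$;
\item $k(f)$ is the number of components of $G_f$ that are double stars and arise
from the component of $G$ containing $f$.
\end{itemize}
Each isolated vertex and each such component is met by a side edge, so
\begin{equation}\label{side}
i(f)+k(f)\le d(u)+d(v)-2 .
\end{equation}
Define the {\em cost} $c(f)$ to be $d(u)+d(v)+1+i(f)-2a(f)$, reduced by $1$ if
$f$ lies in a cubic component. No move creates a cubic component, so
\begin{equation}\label{loss}
\lambda(f)=c(f)+\tfrac12k(f),
\end{equation}
except that the loss is smaller by $\frac12$ when $f$ lies in a component that is
a double star.

An edge is {\em heavy} if both endpoints have degree $3$. A {\em tip} of an edge
is a $2$-vertex adjacent to both endpoints. The vertices isolated by an edge are
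its tips and the leaves adjacent to its endpoints. Let $t(G)$ be the maximum of
$i(e)$ over heavy edges $e$, with $t(G)=0$ if there are none. We will often use
the following description.
\begin{itemize}
\item[($*$)] If $e$ is heavy and $i(e)\ge3$, then both endpoints of $e$ are
supports. Either they have at least three leaf neighbors in total, or they have
one each and $e$ has a tip.
\end{itemize}
Also, $i(e)=4$ only when $e$ joins the centers of a component that is a double
star. Our next lemma limits what Min can achieve in one move.

\begin{lemma}\label{minmove}
If $e$ is an edge in a full graph $H$, then $\lambda(e)\le21/2$. Moreover,
$\lambda(e)\le19/2$ if $t(H)\le2$, and $\lambda(e)\le17/2$ if $t(H)\le1$.
\end{lemma}
\begin{proof}
Write $i,a,k$ for $i(e),a(e),k(e)$. If $e$ is not heavy, then it has at most three
side edges. Here $i\le2$, since otherwise a $2$-vertex would be a support. Thus
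$\lambda(e)\le6+i+(3-i)/2\le17/2$.

Now let $e$ be heavy. If $i=4$, then $\lambda(e)=21/2$ and $t(H)=4$. If $i\le3$,
then \eqref{side} and \eqref{loss} yield $\lambda(e)\le9+i/2-2a$. This is at most
$21/2$, and it is at most $17/2$ when $a\ge1$.

It remains to consider $a=0$ and $t(H)\le2$. In a double star created by $e$, the
edge joining the centers is heavy in $H$, so at most $t(H)$ of the four leaves are
leaves of $H$. Hence at least $4-t(H)$ side edges of $e$ meet this double star.
Thus $k\le(4-i)/2$, and $\lambda(e)\le7+i+(4-i)/4\le19/2$. If $t(H)\le1$, then
$i\le1$ and $k\le1$, so $\lambda(e)\le17/2$.
\end{proof}

\begin{theorem}\label{main}
If $G$ has maximum degree at most $3$ and no isolated vertices, then
$\gm(G)\ge\omega(G)/7$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with smallest matching number. By Lemma~\ref{fill}, we
may assume that $G$ is full. Let $f$ be an edge of $G$. If $G_f$ has no edges,
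then $\omega(G)=\lambda(f)$. Otherwise, let $e$ be an optimal first move for Min
on $G_f$. Lemma~\ref{fill} and the minimality of $G$ yield
\begin{equation}\label{round}
7\gm(G)\ge14+7\gm((G_f)_e)\ge\omega(G)+14-\lambda(f)-\lambda(e),
\end{equation}
where $\lambda(e)$ is computed in $G_f$.

A pendant edge $f$ in a component that is a double star turns that component into
a claw, so $\lambda(f)=7/2$. With Lemma~\ref{minmove} and \eqref{round}, such an
edge would give $7\gm(G)\ge\omega(G)$. Hence $\sigma(G)=0$, and $\omega(G)$ is an
integer. Consequently, \eqref{round} gives a contradiction whenever
$\lambda(f)+\lambda(e)\le29/2$. Call $f$ {\em good} if one of the following holds:
\begin{itemize}
\item[(a)] $c(f)+k(f)/2\le4$;
\item[(b)] $c(f)\le5$ and $t(G_f)\le2$;
\item[(c)] $c(f)\le6$ and $t(G_f)\le1$.
\end{itemize}
In (b) and (c) we have $k(f)=0$. If $f$ is good and $G_f$ has no edges, then
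$\omega(G)\le6$, and $G$ is not a counterexample. Thus Lemma~\ref{minmove} implies
that {\em $G$ has no good edge}.

A leaf of $G_f$ is {\em old} if it is a leaf of $G$, {\em added} if it is not a
vertex of $G$, and {\em new} otherwise. A new leaf is a $2$-vertex of $G$ adjacent
to one endpoint of $f$ or a $3$-vertex of $G$ adjacent to both. Every support of
$G_f$ has an old or new leaf, and it is a support of $G$ if it has an old one.
Degrees and supports refer to $G$ unless we say otherwise.

\step{1}{No two supports are adjacent.}
Suppose that $u$ and $v$ are adjacent supports. Since $\sigma(G)=0$, we may assume
that $u$ has exactly one leaf $x$. For $f=ux$ we have $i(f)=0$ and $k(f)\le2$.
Since $v$ loses an edge, $a(f)\ge1$. Thus $c(f)\le3$, and (a) holds.

\medskip
We record three facts for later use. The first two follow from Step~1 and ($*$).
The third holds because in its setting $c(f)\le6-2a(f)$ and $k(f)\le3$, while (a)
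fails.
\begin{itemize}
\item[(A)] If every support of $G_f$ is a support of $G$, then $t(G_f)\le2$.
\item[(B)] Each component of $G_f$ that is a double star has a center that is not
a support of $G$. This center has a new leaf, and it has two new leaves unless it
has an added leaf.
\item[(C)] If $f$ has an endpoint of degree $2$, with $i(f)=0$ and $a(f)\ge1$,
then $a(f)=1$ and $k(f)\ge1$.
\end{itemize}

\step{2}{No $3$-vertex is adjacent to both a support and a $2$-vertex.}
Suppose that a $3$-vertex $y$ has neighbors $v,u,w$, where $v$ is a support and
$d(u)=2$. Let $x$ be the other neighbor of $u$. Neither $y$ nor $u$ is a support.
If $x=w$ and $d(w)=2$, then $uw$ has cost at most $5$. Its only new leaf is $y$,
which is adjacent to $v$, so $uw$ is good by (A) and (b).

Otherwise, $f=yu$ isolates no vertex, and $a(f)\ge1$ because $v$ loses an edge.
By (C), $v$ has degree $2$ in the residual graph and receives the only added leaf,
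and $k(f)\ge1$. By (B), some center $z$ has two new leaves. These must be $w$ and
$x$, which are therefore distinct $2$-vertices adjacent to the $3$-vertex $z$. Now
consider $yw$ instead. It isolates no vertex, and it makes $u$ a leaf adjacent to
the $2$-vertex $x$. Both $v$ and $x$ receive added leaves, contradicting (C).

\step{3}{If one neighbor of a $2$-vertex is a support, then so is the other.}
Suppose that a $2$-vertex $y$ has neighbors $v$ and $w$, of which only $v$ is a
support. For $f=yw$ we have $i(f)=0$ and $a(f)\ge1$. By (C), $v$ has degree $2$ in
the residual graph and receives the only added leaf, and $k(f)\ge1$. There are at
most two new leaves, and they are $2$-vertices adjacent to $w$. By (B), a center
$z$ of a double star is adjacent to both. The other center then has an old leaf,
so it is a support of $G$. Now $z$ contradicts Step~2.

\step{4}{Every support has at least two leaves.}
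Suppose that $v$ has exactly one leaf $x$. The edge $vx$ has cost at most $5$. Its
new leaves are $2$-vertices adjacent to $v$, and by Step~3 their other neighbors
are supports. Hence $vx$ is good by (A) and (b).

\step{5}{If a heavy edge $uv$ has a tip $x$, then $x$ is the only $2$-vertex
adjacent to $u$.}
Suppose that $u'$ is another, and let $f=uu'$. We have $i(f)=0$. Since $x$ becomes
a leaf and $v$ loses an edge, $a(f)\ge1$. By (C), $v$ receives the only added leaf,
and $G_f$ has a component $D$ that is a double star. If $v\in V(D)$, then let $z$
be the other center of $D$; by Step~2 applied to $v$, it is not a support of $G$.
If $v\notin V(D)$, then let $z$ be the center given by (B). In both cases $z$ has
two new leaves other than $x$. However, the only possible new leaf other than $x$
is the second neighbor of $u'$.

\step{6}{No support is adjacent to a $3$-vertex.}
Suppose that a support $v$ is adjacent to a $3$-vertex $y$. If possible, choose
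this pair so that $y$ lies in no triangle. By Step~4, the other neighbors of $v$
are leaves. By Steps~1 and~2, the other neighbors $y_1$ and $y_2$ of $y$ are
$3$-vertices. If both are supports, then $yy_1$ turns this component into two
claws at cost $7+2-4=5$, so it is good by (A) and (b).

Hence we may assume that $y_1$ is not a support. Let $f=yy_1$. We have $i(f)=0$,
and $v$ receives an added leaf and becomes the center of a claw. Every new leaf is
adjacent to $y_1$, so there are at most two, and (B) yields $k(f)\le2$. Since (a)
fails, $a(f)=1$ and $c(f)\le5$. Since (b) fails, some heavy edge $uw$ of $G_f$
isolates at least three vertices. Neither $u$ nor $w$ has an added leaf, so both
have degree $3$ in $G-\{y,y_1\}$.

Suppose first that $u$ is a support of $G$. Then $w$ is not, so $w$ has a new leaf
by ($*$). By Step~2, this leaf is a $3$-vertex of $G$. Thus it is $y_2$, and
$yy_1y_2$ is a triangle. On the other hand, $w$ lies in no triangle: the other
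neighbors of $u$ are leaves, and the other neighbors of $y_2$ are $y$ and $y_1$,
which are not adjacent to $w$. The pair $(u,w)$ contradicts the choice of $(v,y)$.

By symmetry, neither $u$ nor $w$ is a support of $G$. By ($*$), each has one new
leaf, and $uw$ has a tip $x$ in $G_f$. These leaves are the two neighbors of $y_1$
other than $y$. At most one of them is $y_2$, so at least one is a $2$-vertex of
$G$. By Step~5, $x$ is not a $2$-vertex of $G$. Hence $x$ is adjacent to $y$ or
$y_1$, which forces $x=y_2$. Now the side edges of $yy_2$ end at the distinct
$3$-vertices $v,y_1,u,w$. Thus $yy_2$ isolates no vertex and creates no new leaf,
while $v$ receives an added leaf. It is good by (A) and (b).

\medskip
By Steps~3, 4, and~6, a component containing a leaf is either a claw or the
$7$-vertex tree obtained from two claws by identifying a leaf of each. Call these
components, and components that are triangles, {\em inert}. Inert components have
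no heavy edges. Let $G'$ be the union of the other components; it has no leaves.
All moves considered from now on lie in $G'$. Hence any leaf isolated by a heavy
edge of $G_f$ is new or added.

\step{7}{No two $2$-vertices of $G'$ are adjacent.}
Suppose that $f$ joins two such vertices. We have $i(f)=0$ and $k(f)\le2$. Since
(a) fails, $a(f)=0$ and $c(f)=5$. Since (b) fails, some heavy edge $e$ of $G_f$
isolates at least three vertices. There are at most two new leaves, so by ($*$)
each endpoint of $e$ has one, and $e$ has a tip in $G_f$. The two side edges of
$f$ end at these two leaves. Hence the leaves and the tip are all $2$-vertices of
$G$, contradicting Step~5.

\step{8}{No $2$-vertex of $G'$ lies in a triangle.}
Otherwise, by Step~7, some heavy edge $uv$ has a tip $x$. Let $u'$ and $v'$ be the
third neighbors of $u$ and $v$; by Step~5 they are $3$-vertices. If possible,
choose this configuration so that $v'$ lies in a triangle.

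Suppose that $v'$ lies in a triangle, and let $f=vv'$. We have $i(f)=0$. Since $x$
becomes a leaf and $u$ loses an edge, $a(f)\ge1$. Either $u'=v'$, or the two
neighbors of $v'$ other than $v$ are adjacent and lie outside $\{u,x\}$. In both
cases the side edges of $f$ meet at most two components of $G_f$, so $k(f)\le2$.
Since (a) fails, $a(f)=1$, and hence $u'\ne v'$. Neither of the other two
neighbors of $v'$ becomes a leaf, since that would force another added leaf. Thus
$x$ is the only new leaf, and (b) holds by ($*$).

Now suppose that $v'$ lies in no triangle, so $u'\ne v'$. Let $f=xu$. Here
$i(f)=a(f)=0$, the only new leaf is $v$, and $c(f)=6$. Since (c) fails, some heavy
edge $e$ of $G_f$ isolates two vertices. If one is $v$, then the other is a tip of
$e$, which puts $v'$ in a triangle. Hence both are tips of $e$ in $G_f$. One of
them differs from $u'$ and is therefore a $2$-vertex of $G$. With this tip, the
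third neighbor of each endpoint of $e$ lies in a triangle, contradicting our
choice.

\step{9}{No $2$-vertex of $G'$ has a neighbor in a triangle.}
Suppose that a $2$-vertex $u$ has neighbors $v$ and $x$, where $vyz$ is a triangle.
By Steps~7 and~8, $x,y,z$ are distinct $3$-vertices. Thus $f=uv$ isolates no vertex
and creates no leaf, and $c(f)=6$. In $G_f$, the vertices $y$ and $z$ are adjacent
and have degree $2$, so neither is a tip of a heavy edge. By Step~8, only $x$ can
be such a tip. Hence $t(G_f)\le1$, and (c) holds.

\step{10}{No edge of $G'$ lies in two triangles.}
Suppose that $uvy$ and $uvz$ are triangles, and let $f=uy$. By Step~9, all
neighbors of $u$ and $y$ are $3$-vertices, so $i(f)=0$. If $y$ and $z$ are
adjacent, then this component is $K_4$ and becomes a claw, and (a) holds.
Otherwise, $v$ is the only new leaf, and its neighbor $z$ receives an added leaf.
Thus $c(f)\le5$, and (b) holds by ($*$).

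\step{11}{$G'$ has no $2$-vertex.}
Let $u$ be any $2$-vertex of $G'$, let $v$ be either neighbor of $u$, and let
$f=uv$. By Steps~7 and~8, $i(f)=0$, and the only possible new leaves are the other
two neighbors $y$ and $z$ of $v$. If $a(f)\ge1$, then (C) gives a double star in
$G_f$ with at most one added leaf and at most two new leaves, which is impossible.
Hence $a(f)=0$ and $c(f)=6$.

Since (c) fails, some heavy edge $e$ of $G_f$ isolates two vertices. By Step~10,
they are not both tips of $e$. By Step~9, they are not a tip and a leaf, since a
new leaf here is a $2$-vertex of $G$. Hence they are the leaves $y$ and $z$, so $y$
and $z$ are $2$-vertices of $G$.

As $u$ and $v$ were arbitrary, every vertex of $G'$ adjacent to a $2$-vertex has
only $2$-vertices as neighbors. This fails at the endpoint of $e$ adjacent to $y$,
since the other endpoint of $e$ is a $3$-vertex.

\medskip
We conclude that $G'$ is cubic or empty. If it is nonempty, then by Step~10 it has
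an edge $f$ in no triangle, since a vertex cannot lie in two edge-disjoint
triangles. This edge isolates no vertex and creates no leaf. It lies in a cubic
component, so $c(f)=6$. Step~10 yields $t(G_f)\le1$, and (c) holds.

Thus every component of $G$ is inert. Every maximal matching has one edge in each
claw, one in each triangle, and two in each $7$-vertex tree. These components have
weights $7$, $6$, and $13$, respectively. Hence $7\gm(G)\ge\omega(G)$, the final
contradiction.
\end{proof}

A cubic graph with $n$ vertices has $3n/2$ edges, so we obtain the desired bound.

\begin{corollary}\label{cubic}
If $G$ is an $n$-vertex cubic graph with $q$ components, then
$\gm(G)\ge(5n-2q)/14$. In particular, $\gm(G)\ge(5n-2)/14$ when $G$ is connected.
\end{corollary}

\section{Cubic Graphs with Small Game Matching Number}\label{constr}

The examples in~\cite{CKOW} attach copies of a $5$-vertex graph $K$ to the leaves
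of a tree, and Min holds each copy to two edges. We keep $K$ and the idea of
answering Max locally. The improvement comes from a second gadget, obtained by
splitting a vertex of $K$, which is used to connect the graph.

A {\em diamond} is $K_4$ with one edge $xy$ deleted. Its {\em spine} is the edge
joining the other two vertices. The gadget $K$ consists of a diamond and one
{\em port} adjacent to both $x$ and $y$. The gadget $L$ consists of a diamond and
two ports, one adjacent to $x$ and the other adjacent to $y$. To reach degree $3$,
the port of $K$ needs one more edge, and each port of $L$ needs two more.

\begin{theorem}\label{upper}
For $k\ge0$, there is a connected cubic graph $G_k$ with $n=34k+16$ vertices such
that $\gm(G_k)$ and $\gmh(G_k)$ are at most $13k+6$, which equals $(13n-4)/34$.
\end{theorem}
\begin{proof}
Vertices outside the gadgets are called {\em hubs}. Let $G_0$ consist of one hub
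joined to the ports of three copies of $K$; this is the $16$-vertex example
in~\cite{CKOW}. To obtain $G_{k+1}$ from $G_k$, delete a copy of $K$, and join the
hub that lost an edge to a port of a new copy of $L$. The other three edges needed
by this copy go to three new hubs. Join each new hub to the ports of two new copies
of $K$.

The graph $G_k$ is connected and cubic. It has $k$ copies of $L$, $5k+3$ copies of
$K$, and $3k+1$ hubs, for a total of $34k+16$ vertices. Every edge meets exactly
one gadget, and we assign it to that gadget. An edge assigned to a gadget either
lies in the diamond or is incident to a port.

We show that Min can ensure that at most one edge is played in each diamond. A
gadget is {\em untouched} if no edge assigned to it has been played; all its
vertices are then uncovered. Suppose that Max plays an edge assigned to an untouched
gadget whose spine is $uv$.
\begin{itemize}
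\item If the edge is incident to a port, then Min plays $uv$.
\item If it lies in the diamond and is not the spine, then by symmetry it is $ux$.
Min plays the edge joining $y$ to its port, leaving $v$ isolated.
\end{itemize}
At every other turn, Min plays the spine of an untouched gadget if one remains, and
plays arbitrarily otherwise. Playing a spine also eliminates the rest of its
diamond. Thus, after each move by Min, every gadget that is not untouched has one
played edge in its diamond and no available edge there.

Each port is covered at most once. Hence at most two played edges are assigned to
each copy of $K$, and at most three to each copy of $L$. The total is at most
$2(5k+3)+3k=13k+6$.
\end{proof}

Corollary~\ref{cubic} and Theorem~\ref{upper} together yield
$5/14\le\rho_3\le13/34$. We have not been able to close this gap. Nor have we proved
or disproved that every $n$-vertex cubic graph, connected or not, satisfies
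$\gm(G)\ge3n/8$. That bound would be sharp for disjoint copies of $G_0$.

\end{document}
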